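# Existence of mean-field models for particle orientations in non-dilute suspensions of swimmers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ self-propelled penetrable particles in a Stokes flow on the torus, at a volume fraction that stays fixed as $N\to\infty$. Their orientations interact through a kernel of critical singularity, which for slow particles rules out any closed equation for the one-particle density. We prove that swimming removes this obstruction. In the limit, the empirical measure obeys a kinetic equation coupled to a homogenized Stokes system, with the stress and the angular velocity of a Poisson suspension. This requires neither noise nor an expansion in the volume fraction. As a consequence we derive the Saintillan–Shelley model. The proof combines entropy methods with the classification of the stationary states of free streaming.

## 1 Introduction

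Suspensions of orientable particles are commonly described by a density $f(t,x,\xi)$ of positions and orientations, coupled to a fluid equation. For swimmers the standard example is the Saintillan–Shelley system [SS08]

$$
\begin{cases}
\partial_t f+(U\xi+u)\cdot\nabla_x f+\operatorname{div}_\xi\big(f\,J(\xi)\nabla u\big)=\nu\Delta_\xi f,\\
-\Delta u+\nabla p=h+\phi\operatorname{div}\int S(\xi)f\,d\xi,\qquad \operatorname{div}u=0 .
\end{cases}\tag{1.1}
$$

Here $U$ is the swimming speed, $\phi$ the volume fraction, $S(\xi)$ the force dipole of a swimmer and $\nu\ge0$ the rotational diffusivity. The map $J(\xi)G=P_{\xi^\perp}(\operatorname{skew}G+B\operatorname{sym}G)\xi$ is Jeffery's law with Bretherton number $B$.

For a prescribed particle configuration, effective fluid equations are known at any volume fraction [DG21, BDG23]. The coupled dynamics has been derived in dilute regimes, first for sedimenting spheres [Hö18, Me19, HS21]. Duerinckx [Du23] treated non-spherical and active particles with $\phi\log N\ll1$, in a scaling where the swimming velocity disappears in the limit. He singles out the coupling of homogenization with the dynamics of the microstructure as an open problem.

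The difficulty is that a particle rotates according to the velocity gradient, and the gradient created by a dipole is homogeneous of degree $-d$. The nearest neighbours therefore matter as much as the mean field. Höfer, Mecherbet and Schubert [HMS22] exploited this to show that no mean-field model for the orientations exists: two lattices with the same macroscopic density rotate differently. For passive particles and $\phi=o((\log N)^{-2})$, Gérard-Varet and Höfer [GH24] found the missing term of order $\phi$. It depends on the pair correlation of the initial configuration.

We show that for swimmers a closed model does exist, and that it is exact at fixed $\phi$. A swimmer of size $\varepsilon$ and speed $U$ exchanges its neighbours in a time $\varepsilon/U$, during which it hardly turns. On that time scale the microstructure is an ideal gas, and we prove that it is Poissonian. The near field still contributes at order one, but its contribution becomes a function of $f$. The suppression of correlations by swimming has been studied formally and numerically in [ŠNSMM20].

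Our particles are smooth, penetrable regions of modified viscosity, in the spirit of [TA00], and each carries a force dipole. All many-body hydrodynamic interactions of this model are retained. It also retains the obstruction of [HMS22], as Proposition 1.3 shows.

The proof follows the entropy methods of [GPV88, Ya91]. For mechanical systems these usually require noise to classify the stationary states, as in [OVY93]. Here the classification is a version, for velocities on the sphere, of results of Kallenberg [Ka78] and Eyink and Spohn [ES94] on the ideal gas.

### 1.1 Statement of the main results

Let $d\in\{2,3\}$, $\mathbb T=(\mathbb R/\mathbb Z)^d$, and let $\mathbb S$ be the unit sphere with normalized measure $d\xi$. Fix $\phi>0$ and define $\varepsilon$ by $N\varepsilon^d=\phi$. The data are:

- a particle profile $0\le\chi\in C_c^\infty(B_1\times\mathbb S)$ with $\int\chi(y,\xi)\,dy=1$;
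- a smooth, symmetric, trace-free $S(\xi)$ and a smooth force $h(t,x)$ of zero spatial mean;
- a smooth viscosity $\mu$ and a smooth cutoff $0\le m\le1$ on $[0,\infty)$, with $m=1$ on $[0,n_*]$ and $m=\mu'=0$ on $[n^*,\infty)$, where $0<n_*<n^*$ are arbitrary.

Given $(X_i,\xi_i)\in\mathbb T\times\mathbb S$, set

$$\chi_i(x)=\chi\Big(\frac{x-X_i}\varepsilon,\xi_i\Big),\qquad n=\sum_i\chi_i,\qquad s=m(n)\sum_i\chi_iS(\xi_i).$$

The fluid velocity solves

$$-\operatorname{div}\sigma_N+\nabla p=h,\qquad \sigma_N=2\mu(n)Du_N+s,\qquad \operatorname{div}u_N=0,\qquad\int_{\mathbb T}u_N=0,\tag{1.2}$$

where $D$ is the symmetric gradient. With independent Brownian motions $B_i$, the particles move according to

$$
\begin{aligned}
dX_i&=(U_N\xi_i+V_i)\,dt,& V_i&=\varepsilon^{-d}\int\chi_iu_N,\\
d\xi_i&=\Omega_i\,dt+\sqrt{2\nu}\,P_{\xi_i^\perp}\circ dB_i,\qquad& \Omega_i&=J(\xi_i)\,\varepsilon^{-d}\int m(n)\chi_i\nabla u_N .
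\end{aligned}\tag{1.3}
$$

The coefficients are smooth for fixed $N$, so the dynamics is global. For $\nu=0$ it is deterministic. We write $F_N(t)$ for the law of the system, $f_N(t)=\frac1N\sum_i\delta_{(X_i,\xi_i)}$ for the empirical measure, and $H(\cdot|\cdot)$ for relative entropy.

Let $\Gamma$ be the orthogonal projection of the symmetric matrix fields in $L^2(\mathbb T)$ onto $\{Dv:\operatorname{div}v=0\}$. We assume

$$\|\mu-1\|_\infty\,\|\Gamma\|_{L^q\to L^q}<1\quad\text{for some }q>d.\tag{H}$$

By interpolation, $\|\Gamma\|_{L^q\to L^q}\to1$ as $q\to2$. Hence for $d=2$ every positive $\mu$ satisfies (H), after dividing (1.2) by a constant. For $d=3$, (H) bounds the viscosity contrast by a universal constant. It does not restrict $\phi$ or $S$.

We now define the effective coefficients. A *configuration* is a locally finite counting measure $\omega$ on $\mathbb R^d\times\mathbb S$. For a point $z=(a,\xi)$ put $\chi_z=\chi(\cdot-a,\xi)$, and define $n$ and $s$ as above. A *flow* for $\omega$ is a smooth divergence-free field $w$ on $\mathbb R^d$ such that the divergence of $\sigma=2\mu(n)Dw+s$ is a gradient.

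For $0\le g\in L^1(\mathbb S)$, let $\Pi_g$ be the Poisson law with intensity $\phi g(\xi)\,dy\,d\xi$. For each trace-free matrix $G$ there is, under $\Pi_g$, a unique stationary square-integrable flow gradient $W=W_{g,G}$ with mean $G$. A superscript $\xi$ refers to the configuration $\omega+\delta_{(0,\xi)}$, and $W^\xi$ is its unique flow gradient with $W^\xi-W\in L^2(\mathbb R^d)$. These fields are constructed in Section 5. Set

$$\bar\sigma(g,G)=\mathbb E\big[2\mu(n)\operatorname{sym}W+s\big],\qquad \bar\Omega(g,G)(\xi)=J(\xi)\,\mathbb E\int m(n^\xi)\chi(\cdot,\xi)W^\xi .\tag{1.4}$$

Both are affine in $G$. The limit system is

$$
\begin{cases}
\partial_t f+(U\xi+u)\cdot\nabla_xf+\operatorname{div}_\xi\big(f\,\bar\Omega(f,\nabla u)\big)=\nu\Delta_\xi f,\\
-\operatorname{div}\bar\sigma(f,\nabla u)+\nabla p=h,\qquad\operatorname{div}u=0,\qquad\int_{\mathbb T}u=0,
\end{cases}\tag{1.5}
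$$

with coefficients evaluated at $f(t,x,\cdot)$ and $\nabla u(t,x)$. A *weak solution* is a distributional solution with $u\in L^\infty(0,T;W^{1,q})$ and $f\in C([0,T];\mathcal P(\mathbb T\times\mathbb S))$ having a density for almost every $t$. The first of these spaces carries its weak-$*$ topology.

**Theorem 1.1.** *Let $T>0$ and $\nu\ge0$. Assume (H), $U_N\to U\in[0,\infty)$, $U_N/\varepsilon\to\infty$ and $H(F_N(0)|1)\le CN$.*

*(i) If $U>0$, the laws of $(f_N,u_N)$ are tight, and every limit is concentrated on weak solutions of (1.5).*

*Let moreover $(f,u)$ be a smooth solution of (1.5) on $[0,T]$, with $f$ a positive probability density.*

*(ii) If $H(F_N(0)|f(0)^{\otimes N})=o(N)$, then $H(F_N(t)|f(t)^{\otimes N})=o(N)$ for all $t\le T$, and*

$$\mathbb E\Big[\sup_{t\le T}\mathcal W_1(f_N(t),f(t))+\int_0^T\|u_N-u\|_{L^2}^2\,dt\Big]\to0,\tag{1.6}$$

*where $\mathcal W_1$ is the Wasserstein distance.*

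*(iii) If $U>0$ and $\nu>0$, then (1.6) holds as soon as $f_N(0)\to f(0)$ weakly in probability.*

**Corollary 1.2.** *Let $\mu\equiv1$, let $\chi$ be radial and independent of $\xi$, and let $J(\xi)S(\xi)=0$ for all $\xi$. Replace $m$ by $m(\cdot/M_N)$. Let $(f,u)$ be a smooth solution of (1.1) on $[0,T]$ with $f>0$ and $\int u=0$, and assume the other hypotheses of Theorem 1.1(ii) or (iii). Then (1.6) holds for all integers $M_N$ tending to infinity slowly enough.*

The condition $JS=0$ holds for pushers and pullers, $S(\xi)=\pm c\,(\xi\otimes\xi-\mathrm{Id}/d)$, and for every $S$ if $B=0$. The next statement shows that the swimming cannot be dispensed with.

**Proposition 1.3.** *Let $U_N=O(\varepsilon)$, $\mu\equiv1$, $h=0$, $B=0$ and $S\equiv A\ne0$. Let $\chi$ be as in Corollary 1.2, and use the cutoff $m(\cdot/M)$ with $M$ large and fixed. There are two sequences of initial laws with entropy $O(N)$ whose empirical measures $f_N,\tilde f_N$ have the same smooth limit at $t=0$, and for which, with some $c>0$ and all small $t$,*

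$$\liminf_{N\to\infty}\Big|\mathbb E\int\xi\,d\big(f_N(t)-\tilde f_N(t)\big)\Big|\ge ct.$$

We add some comments.

- Item (ii) covers the deterministic dynamics with independent initial data. It only asks that particles swim many body lengths per unit time.
- Items (i) and (iii) allow a non-Poissonian initial microstructure. For example, take the two lattices of [HMS22] with random labels and independent orientations, and displace each point uniformly within a distance $c\varepsilon$, for any $c>0$. Under the assumptions of (iii) they have the same limit.
- Smooth solutions exist locally in time (Lemma 5.5). Item (i) holds on every time interval.
- The cutoff $m$ acts only where many particles overlap, and its threshold is arbitrary. We do not remove it at fixed $N$, and we obtain no rate. Impenetrable rigid swimmers are not covered: at these speeds their microscopic dynamics would be governed by collisions.

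## 2 Proof of Corollary 1.2

Let $K$ be the Fourier multiplier defined by $KF=\nabla v$, where $-\Delta v+\nabla p=\operatorname{div}F$ and $\operatorname{div}v=0$. On symmetric fields, $\Gamma=-2\operatorname{sym}K$. For $\mu\equiv1$ we have $W=G+Ks$ and $W^\xi-W=K(s^\xi-s)$.

Fix $M$, and let $\zeta\in C_c^\infty(\mathbb R^d)$ equal $1$ on $B_3$. The field $(1-\zeta)(s-\mathbb Es)$ is centred and independent of the points in $B_2$, which determine $n^\xi$ on $B_1$. Hence

$$\bar\sigma_M=2\operatorname{sym}G+\mathbb Es,\qquad\bar\Omega_M=J(\xi)\,\mathbb E\int m(n^\xi/M)\,\chi\,\big[G+K\big(s^\xi-s+\zeta(s-\mathbb Es)\big)\big].$$

Only expectations of functions of the points in a fixed ball occur here. If the ball contains $k$ points, these functions and their $\xi$-derivatives are bounded by polynomials in $k$, uniformly in $M$, and the cutoff is inactive once $M\ge C(k+1)$. Expand the Poisson expectations according to the value of $k$. By dominated convergence, the coefficients converge with all derivatives, uniformly on bounded sets of $(g,G)$, to the expressions with $m\equiv1$:

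$$2\operatorname{sym}G+\phi\int Sg\,d\xi,\qquad J(\xi)\Big(G+\int\chi\,K(\chi S(\xi))\Big).$$

By isotropy the last integral is a multiple of $S(\xi)$, which $J(\xi)$ annihilates. These are therefore the coefficients of (1.1).

By Lemma 5.5, for large $M$ the system (1.5) has a smooth positive solution on $[0,T]$ with datum $f(0)$, and it converges uniformly to $(f,u)$ as $M\to\infty$. We apply Theorem 1.1 for each $M$ and conclude by a diagonal argument. ∎

## 3 Proof of Theorem 1.1

Constants may depend on the data and on $T$, but not on $N$. We fix an even mollifier $\eta\in C_c^\infty(B_1)$ and write $\eta_r=r^{-d}\eta(\cdot/r)$.

### 3.1 Local equilibrium

Up to a gradient, $h=\operatorname{div}\Sigma$ with $\Sigma$ smooth and symmetric. Then (1.2) reads
$$Du_N=-\Gamma\big((\mu-1)Du_N+(s+\Sigma)/2\big),$$
and $s$ is bounded. Put $\mathcal D_i=\operatorname{div}_{X_i}V_i+\operatorname{div}_{\xi_i}\Omega_i$ and $\alpha=1-d/q$. From (H), the inequalities of Korn and Morrey, and Lemma 5.1(i), we get for every configuration

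$$\|\nabla u_N\|_{L^q}+\|u_N\|_{C^\alpha}+\frac1N\sum_i\big(|\Omega_i|^2+|\mathcal D_i|^2\big)\le C.\tag{3.1}$$

For any smooth positive probability density $f(t,\cdot)$, set $\mathcal H_N(t)=\frac1NH(F_N(t)|f(t)^{\otimes N})$. We use the Kolmogorov equation for $F_N$ and drop the relative Fisher information. This gives

$$\mathcal H_N(t)\le\mathcal H_N(0)-\int_0^t\mathbb E\frac1N\sum_i\Big[\mathcal D_i+\frac{\big(\partial_t+(U_N\xi_i+V_i)\cdot\nabla_x+\Omega_i\cdot\nabla_\xi-\nu\Delta_\xi\big)f}{f}(X_i,\xi_i)\Big].\tag{3.2}$$

Non-smooth initial laws are covered by approximation. Taking $f\equiv1$ and using (3.1), we obtain

$$H(F_N(t)|1)\le CN\qquad\text{for }t\le T.\tag{3.3}$$

Around a point $(t,x)$, define

$$\omega_N=\sum_i\sum_{l\in\mathbb Z^d}\delta_{((X_i(t)+l-x)/\varepsilon,\ \xi_i(t))},\qquad w_N(y)=\frac{u_N(t,x+\varepsilon y)-u_N(t,x)}\varepsilon .$$

Below, $k$ denotes the number of points in a sufficiently large fixed ball $B_R$.

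**Lemma 3.1.** *Let $\Phi$ be a bounded, smooth, local function of $\omega$ with $\sum_z|\nabla_z\Phi|\lesssim k^{1/2}$ and $\sum_z|\Delta_\xi\Phi|\lesssim k$. For smooth $\zeta$ and any $U_N$,*

$$\Big|\frac d{dt}\mathbb E\int_{\mathbb T}\zeta\,\Phi(\omega_N)\,dx-\frac{U_N}\varepsilon\,\mathbb E\int_{\mathbb T}\zeta\sum_{(a,\xi)\in\omega_N}\xi\cdot\nabla_a\Phi\,dx\Big|\le C.$$

*Proof.* Apply Itô's formula and write $V_i=u_N(x)+(V_i-u_N(x))$. The first part contributes
$$-\int\zeta\,u_N\cdot\nabla_x[\Phi(\omega_N)]\,dx=\int\Phi\,u_N\cdot\nabla\zeta\,dx,$$
which is bounded. For the particles on which $\Phi$ depends, Morrey's inequality gives
$$\varepsilon^{-1}|V_i-u_N(x)|+|\Omega_i|\lesssim\|\nabla w_N\|_{L^q(B_R)}.$$
The remaining terms are thus bounded by $C(k+\|\nabla w_N\|_{L^q(B_R)}^2)$, whose integral in $x$ is bounded by (3.1). ∎

Now choose $(t,x)$ uniformly in $[0,T]\times\mathbb T$, independently of the dynamics. Set $Y_N=(f_N,u_N)$ and consider
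$$\big(t,\ x,\ Y_N,\ u_N(t,x),\ \omega_N,\ w_N\big).$$
We use vague convergence for $\omega_N$ and locally uniform convergence for $w_N$. These variables are tight by (3.1). For $f_N$, note that $\langle f_N,\psi\rangle$ has bounded drift and a martingale part of order $N^{-1/2}$ for smooth $\psi$.

Pass to a subsequence converging in law to $(t,x,Y,V,\omega,w)$, and put $W=\nabla w$. We write $\mathbf E$ for $T$ times the expectation in the limit. Replacing $x$ by $x+\varepsilon a$ shows that the limit law is invariant under translations of $(\omega,W)$. Let $\mathcal I$ be the invariant $\sigma$-field. The variables $t,x,Y,V$ are $\mathcal I$-measurable.

**Proposition 3.2.** *There are $\mathcal I$-measurable $g$ and $G$ with the following properties.*

*(i) Given $\mathcal I$, the configuration $\omega$ has law $\Pi_g$, and $W=W_{g,G}$.*

*(ii) Write $\bar\Omega=\bar\Omega(g,G)$ and $\bar\sigma=\bar\sigma(g,G)$. For bounded continuous $\Theta$,*

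$$\mathbb E\int_0^T\frac1N\sum_i\Theta(t,X_i,Y_N,V_i,\xi_i)\,(1,\Omega_i,\mathcal D_i)\,dt\to\mathbf E\int_{\mathbb S}\Theta(t,x,Y,V,\xi)\,(1,\bar\Omega,\operatorname{div}_\xi\bar\Omega)\,g\,d\xi,$$

$$\mathbb E\int_0^T\!\!\int_{\mathbb T}\Theta(t,x,Y_N)\,(\nabla u_N,\sigma_N,\sigma_N:\nabla u_N)\to\mathbf E\big[\Theta(t,x,Y)\,(G,\bar\sigma,\bar\sigma:G)\big].$$

*(iii) For $f$ as in (3.2) and $\mathfrak d=\|\sqrt g-\sqrt{f(t,x,\cdot)}\|_{L^2(\mathbb S)}$, we have $\mathbf E\,\mathfrak d^2\le\liminf_N\int_0^T\mathcal H_N\,dt$.*

*Proof. Step 1: local entropy.* Let $P_{t,x}$ be the law of $\omega$ given $(t,x)$. Let $H_L$ denote relative entropy of restrictions to $Q_L=(-L/2,L/2)^d$.

A Poisson process with intensity $Nf$ has exactly $N$ points with probability at least $cN^{-1/2}$. Hence the entropy of the unlabelled particle configuration relative to this process is at most $N\mathcal H_N+C\log N$. Relative entropy with respect to a Poisson law is superadditive over disjoint sets. Apply this to $\lfloor(L\varepsilon)^{-1}\rfloor^d$ disjoint cubes of side $L\varepsilon$, average over translations, and use lower semicontinuity. We find

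$$\int_0^T\!\!\int_{\mathbb T}H_L(P_{t,x}|\Pi_{f(t,x,\cdot)})\le\phi L^d\liminf_N\int_0^T\mathcal H_N\,dt.\tag{3.4}$$

Take $f\equiv1$. By (3.3) and Fatou's lemma, $\liminf_LL^{-d}H_L(P_{t,x}|\Pi_1)<\infty$ for almost every $(t,x)$. The same bound at finite $N$ makes $k$ uniformly integrable, since $k$ has all exponential moments under $\Pi_1$.

*Step 2: proof of (i).* For $0\le\psi\in C_c^\infty(\mathbb R^d\times\mathbb S)$ we have $|\nabla\psi|^2\lesssim\psi$. So Lemma 3.1 applies to $\Phi=e^{-\langle\omega,\psi\rangle}$. Integrate against a test function in time and divide by $U_N/\varepsilon\to\infty$. For almost every $(t,x)$ and all such $\psi$,
$$\int\langle\omega,\xi\cdot\nabla_y\psi\rangle\,e^{-\langle\omega,\psi\rangle}\,dP_{t,x}=0.$$
Thus the Laplace functional of $P_{t,x}$ is invariant under free streaming. By Lemma 5.4, $P_{t,x}$ is a mixture of laws $\Pi_g$.

Spatial averages of a bounded local function of $\omega$ converge both to its $\Pi_g$-mean and to its conditional expectation given $\mathcal I$. So $\omega$ has law $\Pi_g$ given $\mathcal I$.

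Pass to a Skorokhod representation. The coefficients $\mu(n)$ and $s$ of $\omega_N$ converge almost surely in $C^\infty_{\rm loc}$, and the rescaled force tends to zero. By interior regularity for the Stokes system, $w_N\to w$ in $C^\infty_{\rm loc}$, and $w$ is a flow for $\omega$. Lemma 5.2(i), applied to the ergodic components, gives $W=W_{g,G}$ with $G$ the conditional mean of $W$.

*Step 3: proof of (ii).* Any particle average can be written as
$$\frac1N\sum_iA_i=\frac1\phi\int_{\mathbb T}\sum_{z=(a,\xi)\in\omega_N}\eta(a)A_z\,dx.$$
All integrands then converge almost surely, by Step 2 and Lemma 5.1(ii). By Lemma 5.1(i) they are bounded by
$$C\big(1+k+|\nabla w_N(0)|^2+\|\nabla w_N\|_{L^2(B_2)}^2\big),$$
which is uniformly integrable because $q>2$. Conditioning on $\mathcal I$ and using Lemma 5.2 identifies the limits.

*Step 4: proof of (iii).* For $\psi_1,\dots,\psi_l\in C(\mathbb S)$, let
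$$\Phi=\max_j\Big[\langle\omega,\mathbf 1_{Q_L}\psi_j\rangle-\phi L^d\int(e^{\psi_j}-1)f\,d\xi\Big].$$
The $\Pi_f$-mean of $e^\Phi$ is at most $l$. The entropy inequality, followed by Jensen's inequality given $g$, yields
$$H_L(P_{t,x}|\Pi_f)+\log l\ge\phi L^d\,\mathbb E\Big[\max_j\int\big(\psi_jg-(e^{\psi_j}-1)f\big)d\xi\ \Big|\ t,x\Big].$$
Insert this into (3.4) and let $L\to\infty$. Then let the $\psi_j$ exhaust a dense set. The maximum increases to $\int(g\log(g/f)-g+f)\,d\xi\ge\mathfrak d^2$. ∎

The parameters $g,G,V$ may still be random at given $(t,x)$, because of oscillations on scales between $\varepsilon$ and $1$. The next lemma reduces the control of these oscillations to that of $g$.

**Lemma 3.3.** *If $(f,u)$ is a smooth solution of (1.5), then $\mathbf E\big[|G-\nabla u|^2+|V-u|^2\big]\lesssim\mathbf E\,\mathfrak d^2$.*

*Proof.* Test the two Stokes equations with $u_N-u$. By Proposition 3.2(ii),
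$$\mathbf E\big[(\bar\sigma(g,G)-\bar\sigma(f,\nabla u)):(G-\nabla u)\big]=0.$$
Lemma 5.3 gives $|\bar\sigma(g,\nabla u)-\bar\sigma(f,\nabla u)|\lesssim\mathfrak d$. With the coercivity (5.4), we get $\mathbf E|\operatorname{sym}(G-\nabla u)|^2\lesssim\mathbf E\,\mathfrak d^2$.

Apply the inequalities of Korn and Poincaré on $\mathbb T$ to $\eta_{L\varepsilon}*(u_N-u)$, and let $N\to\infty$. This gives
$$\mathbf E\big[|\eta_L*W(0)-\nabla u|^2+|V-u|^2\big]\lesssim\mathbf E|\operatorname{sym}(\eta_L*W(0)-\nabla u)|^2 .$$
As $L\to\infty$, $\eta_L*W(0)\to G$ in $L^2$ by the ergodic theorem. ∎

### 3.2 Proof of the first item

For $U>0$, intermediate oscillations are excluded by velocity averaging [GLPS88]. The entropy bound is too weak for the usual $L^2$ argument, so we discard the crowded particles scale by scale.

**Proposition 3.4.** *Let $U>0$, $\psi\in C^1(\mathbb S)$ and $\rho=\frac1N\sum_i\psi(\xi_i)\delta_{X_i}$. For large $N$ and dyadic $r_1<r_0$ with $\theta=\max(r_0,\varepsilon/r_1)$ small,*

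$$\mathbb E\int_0^T\|(\eta_{r_0}-\eta_{r_1})*\rho\|_{L^1(\mathbb T)}\,dt\le\frac C{|\log\theta|}.$$

*Proof.* For dyadic $r\in(r_1,r_0]$, let $\lambda=\lambda_r$ be the largest power of $2$ not exceeding $\min(1/r,r/\varepsilon)^{\alpha/7}$, and put $\tau=r\lambda$. Then $\tau$ is dyadic and nondecreasing in $r$, and $\sum_r\lambda_r^{-1/12}\lesssim\theta^{\alpha/84}$.

Divide time into windows of length $\tau$, and $\mathbb T$ into dyadic cubes of side $\tau$. Divide $\mathbb T\times\mathbb S$ into *cells*. Each cell is a dyadic cube of side $r/\lambda$ times a subset of $\mathbb S$ of diameter $O(\lambda^{-2})$ and measure comparable to $\lambda^{-2(d-1)}$.

Call a particle *$r$-bad* during the window starting at $t_0$ if one of the following holds:

- (a) at time $t_0$ its cell $c$ contains more than $\lambda^{1/12}N|c|$ particles;
- (b) $|\xi_i(t)-\xi_i(t_0)|$ exceeds $\lambda^{-2}$ during the window.

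By (3.1) and Doob's inequality, the expected fraction of particles satisfying (b) is $O(\lambda^2\tau^{1/2})=O(\lambda^{-1})$. Any other particle, starting in the cube $Q$ with centre $x_Q$, satisfies

$$X_i(t)=X_i(t_0)+(t-t_0)U_N\xi_i(t_0)+\int_{t_0}^tu_N(t',x_Q)\,dt'+O(r/\lambda).\tag{3.5}$$

Indeed the error is $O(\tau\lambda^{-2}+\tau^{1+\alpha})$.

*Bad particles are rare.* The cells in (a) have total measure at most $\lambda^{-1/12}$. By (3.5), the particles of one cell that do not satisfy (b) occupy a bounded number of cells at any time $t$ of the window. So all particles that satisfy (a) but not (b) at some scale lie, at time $t$, in a union of cells of measure at most $\kappa=C\theta^{\alpha/84}$.

The number of cells of all scales is at most $C\sum_r\lambda_r^{3d}r^{-d}\le CN$. Hence there are at most $2^{CN}$ such unions. Let $Z$ be the largest number of particles in one of them. Under the uniform law, $\kappa^{-Z}$ has mean at most $2^{CN}2^N$. The entropy inequality and (3.3) give $\mathbb EZ\le CN/|\log\kappa|$. At each time, the expected fraction of particles that are bad at some scale is therefore at most $C/|\log\theta|$.

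*Good particles are averaged.* Let $\rho_r$ be the part of $\rho$ carried by particles that are not $r'$-bad for any $r'\in[r,r_0]$. This set of particles is constant during each window at scale $r$.

Fix a window, and consider those of these particles that start in a cube $Q$. Spread each weight $\psi(\xi_i(t_0))/N$ uniformly over its cell. We obtain a function $F$ on $Q\times\mathbb S$ with $|F|\lesssim\lambda^{1/12}$. By (3.5), up to a translation and an $L^1$ error of $C/(\lambda N)$ per particle, their contribution to $(\eta_r-\eta_{r/2})*\rho_r(t_0+t)$ is $(\eta_r-\eta_{r/2})*\rho^F(t)$, where
$$\rho^F(t,x)=\int F(x-tU_N\xi,\xi)\,d\xi .$$

We estimate this on $\mathbb R^d$. The integral $\int|e\cdot(\xi-\xi')|^{-1/3}d\xi'$ is bounded uniformly in $e,\xi\in\mathbb S$. Expanding the square and applying Schur's test, we get
$$\frac1\tau\int_0^\tau|\widehat{\rho^F}(t,k)|^2dt\lesssim(\tau|k|)^{-1/3}\int|\hat F(k,\xi)|^2d\xi .$$
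Since $|\hat\eta(rk)-\hat\eta(rk/2)|^2\lesssim(r|k|)^{1/3}$, it follows that
$$\frac1\tau\int_0^\tau\|(\eta_r-\eta_{r/2})*\rho^F\|_{L^2}^2\,dt\lesssim\lambda^{-1/3}\|F\|_{L^2}^2\lesssim\lambda^{-1/6}\tau^d.$$
The support has measure $O(\tau^d)$, so the time-averaged $L^1$ norm is $O(\lambda^{-1/12}\tau^d)$. Summing over cubes and windows gives
$$\int_0^T\|(\eta_r-\eta_{r/2})*\rho_r\|_{L^1}\,dt\lesssim\lambda_r^{-1/12}.$$

Finally, write $\eta_{r_0}-\eta_{r_1}=\sum_r(\eta_r-\eta_{r/2})$. The scales at which a given particle is missing from $\rho_r$ form an interval. Its omitted terms therefore telescope, and have total $L^1$ norm at most $2\|\psi\|_\infty/N$. The two estimates above now give the claim. ∎

*Proof of Theorem 1.1(i).* Tightness was shown in Section 3.1. Write $Y=(f,u)$ for the random limit. By Proposition 3.2(ii), $f$ has a density, and the conditional expectations of $g,G,V$ given $(t,x,Y)$ are $f(t,x,\cdot)$, $\nabla u(t,x)$ and $u(t,x)$.

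Along a further subsequence, we can choose dyadic $r_1$ with $r_1/\varepsilon\to L$ for an unbounded set of values $L$. Proposition 3.4 then gives
$$\mathbf E\Big|\phi^{-1}\langle\omega,\eta_L\psi\rangle-\eta_{r_0}*\int\psi f\,d\xi\Big|\le\frac C{|\log\max(r_0,1/L)|}.$$
Letting $L\to\infty$ and $r_0\to0$, we conclude that

$$g=f(t,x,\cdot)\quad\text{almost surely.}\tag{3.6}$$

Multiply the weak form of (1.2), and Itô's formula for $f_N$ against a test function, by a bounded continuous $\Theta(Y_N)$. The martingale term vanishes in the limit, and Proposition 3.2(ii) identifies the other terms. By (3.6), the limits are affine in $G$ and $V$, with coefficients depending only on $(t,x,Y)$. So $G$ and $V$ may be replaced by $\nabla u$ and $u$. Since $\Theta$ is arbitrary, $Y$ almost surely solves (1.5). ∎

### 3.3 Proof of the second item

Take a subsequence along which $\mathcal H_N(T)$ tends to its upper limit $\mathcal H(T)$, and apply Section 3.1. Set
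$$\Omega'=\bar\Omega(g,G)-\bar\Omega(f,\nabla u),\qquad\mathcal R=\operatorname{div}_\xi\Omega'+\Omega'\cdot\nabla_\xi\log f+(V-u)\cdot\nabla_x\log f .$$
By (3.2), Proposition 3.2(ii) and the equation for $f$, we have $\mathcal H(T)\le-\mathbf E\int g\mathcal R\,d\xi$.

Moreover $\mathbf E\int f\mathcal R\,d\xi=0$. Indeed $\int\operatorname{div}_\xi(f\Omega')\,d\xi=0$, and the conditional mean of $V-u$ given $(t,x)$ is divergence-free. Hence

$$\mathcal H(T)\le\mathbf E\int|g-f|\,|\mathcal R|\,d\xi.\tag{3.7}$$

Let $e=\mathfrak d+|G-\nabla u|+|V-u|$. By Lemma 5.3, $\sup_\xi|\mathcal R|\lesssim e$. We claim that the inner integral in (3.7) is $O(e^2)$.

If $\|g\|_{L^1}\le4\sup f$, then $\|g-f\|_{L^1}\lesssim\mathfrak d$ and the claim follows. Otherwise $\mathfrak d^2\ge\|g\|_{L^1}/4\ge1$. We then use the weighted bound (5.5) and the boundedness of $V$:
$$\int(g+f)|\mathcal R|\,d\xi\lesssim\|g\|_{L^1}^{1/2}(1+|G|)+\|g\|_{L^1}+e\lesssim e^2 .$$

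Lemma 3.3 and Proposition 3.2(iii) now give $\mathcal H(T)\le C\int_0^T\mathcal H\,dt$. Here we used that $\mathcal H_N$ is uniformly bounded, by (3.3). The argument applies with the same constant to every earlier time, so $\mathcal H\equiv0$ by Gronwall's lemma.

Deviations of the empirical measure have exponentially small probability under $f(t)^{\otimes N}$. By the entropy inequality, $f_N(t)\to f(t)$ in probability, and tightness makes this uniform in $t$. Finally $\mathfrak d=0$, so Lemma 3.3 gives $V=u$ along every subsequence. This is the convergence of $u_N$ in (1.6). ∎

### 3.4 Proof of the third item

By item (i), (3.6) and Lemma 3.3, it suffices to show that a weak solution $(\tilde f,\tilde u)$ with datum $f(0)$ equals $(f,u)$.

Write $\Omega$ and $\tilde\Omega$ for the two angular velocities, and set
$$\mathcal E=\int_{\mathbb T\times\mathbb S}\frac{(\tilde f-f)^2}{4(\tilde f+f)} .$$
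This is comparable to $\|\sqrt{\tilde f}-\sqrt f\|_{L^2}^2$. Testing the Stokes equations with $\tilde u-u$ and using (5.4) and Lemma 5.3, we obtain

$$\|\tilde u-u\|_{H^1}^2+\|\tilde\Omega-\Omega\|_{L^2}^2\lesssim\mathcal E.\tag{3.8}$$

We regularize in $x$ by convolution with $c\,\delta^{-d}(1+|x/\delta|^2)^{-d}$, and in $\xi$ by a smooth average over rotations within $\delta^2$ of the identity. This commutes with $\operatorname{div}_\xi$ and $\Delta_\xi$. Let $f_\delta$ and $j_\delta$ be the regularizations of $\tilde f$ and $\tilde f\tilde\Omega$. Then
$$\partial_tf_\delta+(U\xi+\tilde u)\cdot\nabla_xf_\delta+\operatorname{div}_\xi j_\delta=\nu\Delta_\xi f_\delta+r_\delta,\qquad|j_\delta|^2\le f_\delta\,(\tilde f|\tilde\Omega|^2)_\delta,$$
where $r_\delta$ is the transport commutator.

As in [BCD21], we use a one-sided Lipschitz bound. Since $q>d$, Morrey's inequality and the maximal theorem give $|\tilde u(x)-\tilde u(y)|\le\ell(x)|x-y|$ for all $y$, with $\ell\in L^\infty_tL^q_x$. By the choice of kernel, $|r_\delta|\lesssim(\ell+\delta)f_\delta$.

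Split $\tilde f$ into a bounded part and a part $f'\ge0$ that is small in $L^1$. The commutator of the bounded part tends to zero in $L^1$ by [DL89, Lemma II.1]. The commutator of $f'$, divided by $1+f_\delta$, is at most $C(\ell+1)\min(1,f'_\delta)$. Hence $r_\delta/(1+f_\delta)\to0$ in $L^1$.

Put $\vartheta=f_\delta/f$ and $\Psi(\vartheta)=1/(1+\vartheta)$. Since both densities have mass one,
$$\mathcal E_\delta:=\int f\Psi(\vartheta)-\frac12=\int\frac{(f_\delta-f)^2}{4(f_\delta+f)} .$$
The chain rule gives

$$\frac{d\mathcal E_\delta}{dt}=-\nu\int f\Psi''|\nabla_\xi\vartheta|^2+\int\Psi''\nabla_\xi\vartheta\cdot(j_\delta-f_\delta\Omega)+\int\Psi'r_\delta+\int\Big(\Psi-\vartheta\Psi'-\frac34\Big)(\tilde u-u)\cdot\nabla_xf .$$

The constant $3/4$ may be inserted because $\tilde u-u$ is divergence-free.

The first two terms are together at most $\frac1{4\nu}\int\Psi''|j_\delta-f_\delta\Omega|^2/f$. This integrand is bounded by $C(1+(\tilde f|\tilde\Omega|^2)_\delta)$, which is uniformly integrable by (5.5). It converges in measure to a function bounded by $C|\tilde\Omega-\Omega|^2$. The third term tends to zero. The last is at most $C\mathcal E_\delta^{1/2}\|\tilde u-u\|_{L^2}$, since the bracket is $O(\min(1,|\vartheta-1|))$.

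Integrating in time, letting $\delta\to0$ and using (3.8), we get $\mathcal E(t)\le C\int_0^t\mathcal E$ for almost every $t$. Thus $\mathcal E\equiv0$. ∎

## 4 Proof of Proposition 1.3

Choose $\theta\in\mathbb R^d$ with $\hat\chi(\theta)\ne0$ and $A\theta$ not parallel to $\theta$. Choose $k_N\in2\pi\mathbb Z^d$ with $\varepsilon k_N\to\theta$. Let $f^0(\xi)$ be a smooth positive density whose mean $e\neq0$ is parallel to $\theta$. For $b\in\{0,\frac12\}$, take independent particles with density $(1+b\cos(k_N\cdot x))f^0(\xi)$.

With $a=(a_0,a_1)=m(n/M)\sum_i\chi_i\,(1,\xi_i)$, we have

$$\frac d{dt}\mathbb E\int\xi\,df_N+(d-1)\nu\,\mathbb E\int\xi\,df_N=\frac1\phi\,\mathbb E\int_{\mathbb T}\operatorname{skew}\big(K(a_0A)\big)a_1\,dx.\tag{4.1}$$

The right side is the integral of a bounded symbol, continuous away from $0$ and vanishing at $0$, against the spectral measure
$$\varrho_{N,t}=\mathbb E\sum_{k\in2\pi\mathbb Z^d}\hat a(k)\otimes\overline{\hat a(k)}\ \delta_{\varepsilon k}.$$

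Let $N\to\infty$ and $t\to0$. Since $U_N=O(\varepsilon)$, Lemma 3.1 shows that $\mathbb E\int a\,dx$ and $\mathbb E\int a(x)\otimes a(x+\varepsilon y)\,dx$ are Lipschitz in $t$, uniformly in $N$. By Lévy's continuity theorem, $\varrho_{N,t}$ converges to the spectral measure $\varrho$ of $a$ under the initial local law. That law is Poisson with intensity $\phi(1+b\cos(\theta\cdot y+c))f^0(\xi)$, where $c$ is a uniform phase.

If $\bar a$ is the mean of $a$ under this law, then $\varrho(\{0\})=\bar a\otimes\bar a$. On the other hand, $\operatorname{tr}\varrho_{N,t}(\{0\})\ge|\mathbb E\int a|^2\to|\bar a|^2$. So no mass from nonzero frequencies accumulates at the origin, and the right side of (4.1) converges to its value for $\varrho$.

As $M\to\infty$, the field $a$ converges in $L^2$, under the local law, to the field without cutoff. The fluctuations of the latter have a radial spectrum and do not contribute to the skew part. Its conditional mean contributes
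$$\tfrac12\phi b^2|\hat\chi(\theta)|^2\operatorname{skew}\big(\hat K(\theta)A\big)e,\qquad \hat K(\theta)A=-|\theta|^{-2}(P_{\theta^\perp}A\theta)\otimes\theta .$$
This vanishes for $b=0$ but not for $b=\frac12$. For large fixed $M$ the two limits of the right side of (4.1) therefore differ, and integration in time gives the claim. ∎

## 5 Auxiliary results

Put $\beta=2(\mu(n)-1)$. By duality and scaling, (H) makes $F\mapsto\operatorname{sym}K(\beta F)$ a strict contraction in $L^2$ and in $L^{q'}$, on every torus $\varepsilon^{-1}\mathbb T$ and on $\mathbb R^d$. Note that $q'<d$, and let $q_*$ be its Sobolev exponent. For symmetric $F\in L^2$ supported in a ball of fixed radius, the problem

$$\nabla v=K(\beta Dv+F)\tag{5.1}$$

thus has a unique solution, and

$$\|\nabla v\|_{L^2}+\|v\|_{L^{q_*}}\lesssim\|F\|_{L^2}.\tag{5.2}$$

On the torus, $v$ is normalized to have zero mean. The constant does not depend on $\varepsilon$ or on the configuration.

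When a point is added to $\omega$ or moved, so that $(\beta,s)$ becomes $(\tilde\beta,\tilde s)$, we update a flow $w$ to $w+v$. Here $v$ solves (5.1) with coefficient $\tilde\beta$ and $F=(\tilde\beta-\beta)Dw+\tilde s-s$. This defines $W^\xi$. By uniqueness, successive updates are consistent.

For $z\in\omega$, put
$$V_z=\int\chi_zw,\qquad\Omega_z=J(\xi)\int m(n)\chi_z\nabla w,\qquad\mathcal D_z=\operatorname{div}_aV_z+\operatorname{div}_\xi\Omega_z,$$
where the flow is updated as $z$ moves. For $(\omega_N,w_N)$ on $\varepsilon^{-1}\mathbb T$, the last two quantities are $\Omega_i$ and $\mathcal D_i$.

**Lemma 5.1.** *(i) On $\mathbb R^d$ and on $\varepsilon^{-1}\mathbb T$,*
$$|\Omega_z|^2+|\mathcal D_z|^2\lesssim\int\chi_z\mathbf 1_{\{n\le n^*\}}(1+|\nabla w|^2).$$
*(ii) If $\omega_N\to\omega$, $w_N\to w$ in $C^1_{\rm loc}$, and $z_N\in\omega_N$ tends to $z$, then $(\Omega_{z_N},\mathcal D_{z_N})\to(\Omega_z,\mathcal D_z)$.*

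*Proof.* The bound on $\Omega_z$ is Jensen's inequality. For $\mathcal D_z$, first keep $w$ frozen. Then $\operatorname{div}_aV_z=\int\chi_z\operatorname{div}w=0$, and the $\xi$-derivatives are bounded using $|\nabla_z\chi_z|^2\lesssim\chi_z$.

The derivative $v$ of the flow along a coordinate of $z$ solves (5.1) with $F=(\partial\beta)Dw+\partial s$, and
$$|F|\lesssim\chi_z^{1/2}\mathbf 1_{\{n\le n^*\}}(1+|\nabla w|).$$
It enters $\mathcal D_z$ through $\int\chi_zv$ and $\int m(n)\chi_z\nabla v$. So (5.2) gives (i).

In (ii), the sources and coefficients converge locally uniformly. By (5.2), any local weak limit of the corresponding $v_N$ lies in $L^{q_*}(\mathbb R^d)$, has gradient in $L^2$, and solves the limit problem. It is therefore unique, and the integrals converge. ∎

On square-integrable stationary fields, $K$ is defined by the spectral theorem, with symbol $0$ at frequency $0$. There and on $L^2(\mathbb R^d)$, it is the strong limit of convolutions $K_j$ with Schwartz kernels, obtained by cutting off the symbol near $0$ and $\infty$. We define $W_{g,G}$, by contraction, as the solution of

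$$W=G+K(\beta\operatorname{sym}W+s).\tag{5.3}$$

We will use Mecke's theorem [LP17, Theorem 4.1]: a point process is Poisson with intensity $\Lambda$ if and only if
$$\mathbb E\sum_{z\in\omega}\Phi(z,\omega-\delta_z)=\int\mathbb E\,\Phi(z,\omega)\,\Lambda(dz)\qquad\text{for all }\Phi\ge0.$$

**Lemma 5.2.** *(i) Let $(\omega,W)$ be stationary and ergodic, where $\omega$ has law $\Pi_g$ and $W$ is a square-integrable flow gradient with mean $G$. Then $W=W_{g,G}$. Moreover $\mathbb E[\sigma:W]=\bar\sigma(g,G):G$, and*

$$\big(\bar\sigma(g,G)-\bar\sigma(g,G')\big):(G-G')\ge2(\inf\mu)\,|\operatorname{sym}(G-G')|^2.\tag{5.4}$$

*(ii) For bounded, compactly supported $\psi$,*
$$\mathbb E\sum_{z\in\omega}\psi(z)(\Omega_z,\mathcal D_z)=\phi\iint\psi\,(\bar\Omega,\operatorname{div}_\xi\bar\Omega)\,g\,da\,d\xi.$$
*Furthermore,*

$$\int g\,\big(|\bar\Omega|^2+|\operatorname{div}_\xi\bar\Omega|^2\big)\,d\xi\lesssim1+|G|^2.\tag{5.5}$$

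*Proof.* (i) The difference of the two sides of (5.3) is stationary and centred, and it is the gradient of a solution of the homogeneous Stokes equation with constant viscosity. It is thus biharmonic. Its spectrum lies at the origin, so it vanishes by ergodicity.

By (5.3), $\Gamma\sigma=0$ and $\operatorname{sym}(W-G)$ lies in the range of $\Gamma$. This gives the energy identity. The same orthogonality for $W_{g,G}-W_{g,G'}$, together with Jensen's inequality, gives (5.4).

(ii) We first show that $W(\omega+\delta_{(0,\xi)})=W^\xi(\omega)$ almost everywhere with respect to $g\,d\xi\otimes\Pi_g$. For a stationary field $F$, put
$$\partial^+F(y)=F(y;\omega+\delta_{(0,\xi)})-F(y;\omega).$$
By stationarity and Mecke's formula, this is defined for almost every $(y,\xi,\omega)$, and almost sure convergence of fields implies almost everywhere convergence of their differences. If $\partial^+F$ is square integrable in $(y,\xi,\omega)$, then $\partial^+K_jF=K_j\partial^+F$, and hence $\partial^+KF=K\partial^+F$.

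The Picard iterates $W_l$ of (5.3) therefore satisfy
$$\partial^+W_{l+1}=K\big(\beta^\xi\operatorname{sym}\partial^+W_l+(\beta^\xi-\beta)\operatorname{sym}W_l+s^\xi-s\big).$$
By contraction, $\partial^+W_l\to W^\xi-W$, as required.

By Mecke's formula it remains to compute the means of $\Omega_z$ and $\mathcal D_z$ for an added point $z=(a,\xi)$, with updated flow $w+v^z$. The first is $\bar\Omega(\xi)$. For the second, $\int\chi_zw$ is divergence-free in $a$, and $\mathbb E\int\chi_zv^z$ does not depend on $a$. The bounds in the proof of Lemma 5.1 allow differentiation under the expectation, so $\mathbb E\mathcal D_z=\operatorname{div}_\xi\bar\Omega$.

Finally, (5.5) follows from Jensen's inequality and Lemma 5.1(i), because $\sum_z\chi_z\mathbf 1_{\{n\le n^*\}}\le n^*$. ∎

For related results on the regularity of homogenized coefficients in a Poisson intensity, see [DG22, GGMN22]. We need uniform bounds in the Hellinger distance.

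**Lemma 5.3.** *The functions $\bar\sigma(r^2,G)$ and $\bar\Omega(r^2,G)(\xi)$ are smooth in $(r,\xi)\in L^2(\mathbb S)\times\mathbb S$. They and each of their derivatives are bounded by $C(1+|G|)$, uniformly in $r$.*

*Proof.* We transfer the cell problem to a space that does not depend on $r$. Let $\pi$ be the restriction of $\Pi_1$ to the unit cube. Define $e_r\in L^2(\pi)$ by
$$e_r(\omega)=e^{\phi(1-\|r\|^2)/2}\prod_{(a,\xi)\in\omega}r(\xi).$$
Then $e_r^2$ is the density of $\Pi_{r^2}$ on the cube, and $\langle e_r,e_{r'}\rangle=e^{-\phi\|r-r'\|^2/2}$. So $r\mapsto e_r$ is smooth, with derivatives bounded independently of $r$.

The same holds for the reflection
$$R_r=2\,\frac{(e_r+1)\otimes(e_r+1)}{\|e_r+1\|^2}-\mathrm{Id},$$
because $\|e_r+1\|^2\ge2$. This reflection maps $e_r$ to $1$. Thus $F\mapsto R_r(e_rF)$ is an isometry that fixes constants. Its tensor product over the unit cubes is an isometry $\mathcal V:L^2(\Pi_{r^2})\to L^2(\Pi_1)$, which preserves expectations and commutes with lattice translations.

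Let $b$ be a bounded function of the points in a finite set $Z$ of cubes. As operators,
$$\mathcal Vb=b_r\mathcal V,\qquad b_r=R_r^{\otimes Z}\,b\,R_r^{\otimes Z}.$$
We have $\|b_r\|\le\|b\|_\infty$. The derivatives of $b_r$ in $r$ are bounded in operator norm in terms of $|Z|$ and $\|b\|_\infty$.

Apply $\mathcal V$ pointwise in $y$. It commutes with each $K_j$, hence with $K$. So $\hat W=\mathcal VW$ solves
$$\hat W=G+K(\beta_r\operatorname{sym}\hat W+s_r1)$$
in the fixed Hilbert space of $\mathbb Z^d$-stationary fields over $\Pi_1$. This is a uniform contraction for $\operatorname{sym}\hat W$, with coefficients smooth in $r$. Hence $\hat W$ is smooth in $r$, with the asserted bounds.

The same argument applies to the equation (5.1) for $W^\xi-W$, in $L^2(\mathbb R^d;L^2(\Pi_1))$. Its source is supported in $B_1$, and $\beta^\xi$, $s^\xi$ and $m(n^\xi)$ are smooth in $\xi$ in the supremum norm. Both expressions in (1.4) are pairings of these solutions with such local operators. ∎

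Let $T_{a,t}$ move each point $(y,\xi)$ of a configuration to $(y+a+t\xi,\xi)$. As in [Ka78], the next proof works with conditional intensities.

**Lemma 5.4.** *Let $P$ be a law on configurations that has finite intensity and is invariant under all $T_{a,t}$. If $\liminf_LL^{-d}H_L(P|\Pi_1)<\infty$, then $P$ is a mixture of laws $\Pi_g$.*

*Proof.* By the ergodic theorem, $\gamma=\lim_LL^{-d}\omega(Q_L\times\cdot)$ exists as a random measure on $\mathbb S$. It is invariant under all $T_{a,t}$, since these move points by bounded distances. Fix a Borel set $A\subset\mathbb S$. Let $\omega'$ consist of the points with orientation outside $A$, and let $\mathcal G=\sigma(\gamma,\omega')$.

*Step 1: the conditional intensity has a density.* For $l\in\mathbb Z^d$, let $\omega_l$ be the restriction of $\omega$ to $(l+[0,1)^d)\times A$. Let $\gamma'$ be a function of $\gamma$ taking $J$ values. Let $\mathfrak h$ be the mean entropy, relative to the Poisson law, of $\omega_0$ given $\gamma'$ and $\omega'|_{Q_R}$.

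Conditioning on $\gamma'$ increases a mean relative entropy by at most $\log J$. The chain rule, superadditivity over $l$, convexity and stationarity then give
$$(L-R-2)^d\,\mathfrak h\le H_L(P|\Pi_1)+\log J .$$
So $\mathfrak h$ is bounded independently of $R$ and $\gamma'$. Letting the conditioning increase to $\mathcal G$, we find that the law of $\omega_0$ given $\mathcal G$ is absolutely continuous with respect to the Poisson law. Hence
$$\mathbb E[\omega(dy\,d\xi)\,|\,\mathcal G]=I(y,\xi)\,dy\,d\xi\quad\text{on }\mathbb R^d\times A$$
for a $\mathcal G$-measurable function $I$.

*Step 2: $I$ does not depend on $y$.* We use an argument of Pugh and Shub [PS71]. Let $\varsigma$ be a finite measure of maximal spectral type for the action of $T_{a,t}$ on the separable space $L^2(P)$. For each $(k,\tau)\ne0$, the set $\{\xi\in\mathbb S:\tau=k\cdot\xi\}$ is null. By Fubini's theorem, for almost every $\xi$ the punctured hyperplane $\{(k,\tau)\ne0:\tau=k\cdot\xi\}$ is $\varsigma$-null. For such $\xi$, a function in $L^2(P)$ fixed by all $T_{-t\xi,t}$ is fixed by the whole group.

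For $\psi\in C_c(\mathbb R^d)$ and $c>0$, put $I_\xi[\psi]=\int\psi(y)\min(I(y,\xi),c)\,dy$. Since $P$ and $\mathcal G$ are invariant,
$$I_\xi[\psi]\circ T_{a,t}=I_\xi[\psi(\cdot+a+t\xi)].$$
For almost every $\xi$ this holds for all rational $(a,t)$, and then for all $(a,t)$ by continuity in $L^2(P)$. So $I_\xi[\psi]$ is fixed by all $T_{-t\xi,t}$, hence by all translations. Therefore $I$ does not depend on $y$. Averaging over large cubes gives $I\,d\xi=\gamma$ on $A$. Taking $A=\mathbb S$ shows that $\gamma=\phi g\,d\xi$ for a random $g\in L^1(\mathbb S)$.

*Step 3: Mecke's identity.* Take a finite partition of $\mathbb S$. Let $\omega^{[\xi]}$ be $\omega$ without the points whose orientation lies in the same part as $\xi$. Let $\Phi(z,\omega,\gamma)$ be bounded, compactly supported in $z$, and local in $\omega$. Applying Step 2 to each part gives
$$\mathbb E\sum_{z\in\omega}\Phi(z,\omega^{[\xi]},\gamma)=\mathbb E\iint\Phi(z,\omega^{[\xi]},\gamma)\,\phi g(\xi)\,dy\,d\xi .$$

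Let the mesh tend to zero. Since $P$ is locally absolutely continuous, distinct points have distinct orientations. Locally, $\omega^{[\xi]}$ thus eventually equals $\omega-\delta_z$ on the left, and equals $\omega$ for almost every $\xi$ on the right. By dominated convergence and Mecke's theorem, $\omega$ has law $\Pi_g$ given $\gamma$. ∎

**Lemma 5.5.** *For every smooth positive initial density, (1.5) has a smooth solution with $f>0$ on some time interval.*

*Moreover, suppose that a system of the form (1.5) has such a solution on $[0,T]$. Let its coefficients be approximated by coefficients that are affine in $G$ and uniformly coercive, with convergence of all derivatives in $(\sqrt g,G,\xi)$, uniformly on bounded sets. Then the approximating solutions with the same datum eventually exist on $[0,T]$ and converge uniformly.*

*Proof.* Let $k$ be large, and let $f\ge c>0$ range over a bounded set of $H^k(\mathbb T\times\mathbb S)$. By Lemma 5.3 and the composition estimates, the Stokes equation in (1.5) has coefficients in $H^k(\mathbb T)$. They are coercive by (5.4), so $\nabla u\in H^k$.

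Hence the field $(U\xi+u,\bar\Omega)$ and its divergence $\operatorname{div}_\xi\bar\Omega$ are bounded in $H^k$. Both depend on $f$ in a Lipschitz way, in $L^2$ and in $H^k$. No derivative is lost, so the usual iteration for transport equations applies. The energy estimate keeps the iterates bounded in $H^k$ for a short time, the maximum principle keeps them bounded below, and they contract in $L^2$. Higher norms obey linear differential inequalities, so the solution is smooth.

For the second statement, apply the $H^k$ energy estimate to the difference of the two solutions, placing the extra derivative on the given smooth one. As long as the norm $y$ of the difference is small, it satisfies $y'\le Cy+o(1)$ with $y(0)=0$. Gronwall's lemma and continuation conclude the proof. ∎
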